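\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oN}{\overline{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ceiling}[1]{\lceil #1\rceil}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Monochromatic cycles in $k$-colored graphs of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benevides, \L uczak, Scott, Skokan, and White proved that a large 2-colored graph on $n$ vertices with minimum degree above $3n/4$ has monochromatic cycles of all lengths from $4$ to $\ceiling{n/2}$, and they conjectured an extension to $k$ colors. We settle their conjecture for every $k$ and all large $n$. If $\delta(G)\geq (1-2^{-k})n$ and $G$ is not the balanced complete $2^k$-partite graph, then every $k$-coloring of $G$ has monochromatic cycles of all lengths from $2^k$ to $\ceiling{n/2^{k-1}}$. The degree bound is exact, and no longer odd cycle can be guaranteed. The conjectured description of the bad colorings of the one exceptional graph turns out to be false for $k\geq 3$. Our theorem solves Schelp's problem for long odd cycles in any number of colors, and the case $G=K_n$ gives the theorem of Jenssen and Skokan on the Ramsey numbers of odd cycles.
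\end{abstract}

\section{Introduction}

A $k$-coloring of a graph always means a coloring of its edges. We write $R_k(H)$ for the least $n$ such that every $k$-coloring of $K_n$ contains a monochromatic copy of $H$.

Our starting point is the following theorem, which confirms a conjecture attributed to Bondy and Erd\H{o}s in the case of long cycles.

\begin{theorem}[Jenssen, Skokan \cite{JS}]\label{thm:JS}
For every $k\geq 2$ and all sufficiently large odd $\ell$, we have $R_k(C_\ell)=2^{k-1}(\ell-1)+1$.
\end{theorem}

For three colors this had been proved asymptotically by \L uczak \cite{Lu} and then exactly by Kohayakawa, Simonovits, and Skokan \cite{KSS}. For general $k$, \L uczak, Simonovits, and Skokan \cite{LSS} had obtained the bound $(k2^k+o(1))\ell$.

\subsection{Graphs of large minimum degree}

Schelp \cite{Sch} asked what minimum degree allows a graph to take the place of the complete graph in results of this kind. For two colors, the answer was conjectured by Li, Nikiforov, and Schelp \cite{LNS} and is given by the next theorem.

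\begin{theorem}[Benevides, \L uczak, Scott, Skokan, White \cite{BLSSW}]\label{thm:BLSSW}
Let $n$ be sufficiently large and let $G$ be a 2-colored graph on $n$ vertices with $\delta(G)\geq 3n/4$. Then $G$ has a monochromatic $C_\ell$ for all $4\leq \ell\leq \ceiling{n/2}$, unless $G=K_{n/4,n/4,n/4,n/4}$ and both color classes are bipartite.
\end{theorem}

The same authors conjectured that, with $k$ colors, minimum degree $(1-2^{-k})n$ forces monochromatic cycles of all lengths up to $\ceiling{n/2^{k-1}}$, apart from the shortest ones, unless $G$ is the balanced complete $2^k$-partite graph and every color class is bipartite. \L uczak and Rahimi \cite{LR} proved an asymptotic version for three colors: for $\eta>0$ and large odd $\ell$, every 3-colored graph with $(4+\eta)\ell$ vertices and minimum degree above $(7/2+2\eta)\ell$ has a monochromatic $C_\ell$. As far as we know, even the asymptotic version was open for every $k\geq 4$.

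We prove an exact result for all $k$. Let $T_r(n)$ denote the $r$-partite Tur\'an graph on $n$ vertices.

\begin{theorem}\label{main}
For every $k\geq 3$ there exists $n_0$ such that the following holds. Let $G\neq T_{2^k}(n)$ be a graph on $n\geq n_0$ vertices with $\delta(G)\geq (1-2^{-k})n$. Then every $k$-coloring of $G$ contains a monochromatic $C_\ell$ for all $2^k\leq \ell\leq \ceiling{n/2^{k-1}}$.
\end{theorem}

Thus the conjectured degree, the conjectured length, and the conjectured exceptional graph are all correct. The prediction that every color class is bipartite in the exceptional case is false, by Example \ref{exTriangle}. Some lower bound on $\ell$ that grows with $k$ is necessary, as one sees by blowing up the colorings of $K_{2^k+1}$ with no short monochromatic odd cycle found by Day and Johnson \cite{DJ}.

In particular, we obtain the following strengthening of Theorem \ref{thm:JS}, which is not used in our proof.

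\begin{corollary}\label{cor}
Let $k\geq 3$ and let $\ell$ be odd and sufficiently large. If $G$ has $2^{k-1}(\ell-1)+1$ vertices and $\delta(G)\geq (2^k-1)(\ell-1)/2+1$, then every $k$-coloring of $G$ contains a monochromatic $C_\ell$. Neither number can be lowered, by Examples \ref{exLength} and \ref{exDegree}.
\end{corollary}

The argument builds on an idea which DeBiasio and Krueger \cite{DK} used for 2-colored bipartite graphs. They apply K\"onig's theorem to obtain a small cover of each monochromatic component, and they play the covers of different colors against the minimum degree, since a vertex that avoids the covers has all of its neighbors in them. We use half-integral covers in this way, and we record the large bipartite components by faces of the cube $\{0,1\}^k$, as in \cite{LSS,JS}. The main new step is a second moment inequality on the cube, in which the covers decide how the contribution of each pair is divided between its two members.

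Section \ref{sec:examples} contains the examples. In Section \ref{sec:faces} we use covers to analyze faces of dimension at most two, and in Section \ref{sec:weight} we prove the inequality and describe the case of equality. Section \ref{sec:reg} sets up \L uczak's method of connected matchings, and Section \ref{sec:short} deals with short cycles and even cycles. We deduce Theorem \ref{main} in Sections \ref{sec:stability} and \ref{sec:extremal}. Like \cite{JS}, we use compactness and so obtain no explicit $n_0$.

\subsection{Notation}

The set of colors is $[k]=\{1,\dots,k\}$, and $k$ is fixed throughout. We put $D=n/2^k$ and count each vertex as a non-neighbor of itself. The degree condition then says that every vertex has at most $D$ non-neighbors.

A \emph{face} is a subset of $\{0,1\}^k$ obtained by fixing some of the coordinates. The other coordinates, which we identify with colors, are \emph{free}, and their number is the \emph{dimension} of the face. Faces of dimension $0$, $1$, and $2$ are called \emph{points}, \emph{segments}, and \emph{squares}. A graph on $N$ vertices is \emph{pancyclic} if it has cycles of all lengths from $3$ to $N$.

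\section{Examples}\label{sec:examples}

The first two examples show that the bounds in Theorem \ref{main} are sharp.

\begin{example}\label{exLength}
Split $K_n$ as evenly as possible into classes indexed by $\{0,1\}^{k-1}$. Use color $k$ inside the classes, and color the edges between two classes with a coordinate in which their indices differ. No monochromatic odd cycle is longer than $\ceiling{n/2^{k-1}}$.
\end{example}

\begin{example}\label{exDegree}
Index the classes of $T_{2^k}(n)$ by $\{0,1\}^k$, and color the edges between two classes with the last coordinate in which their indices differ. The minimum degree is $\lfloor(1-2^{-k})n\rfloor$, and every color class is bipartite.
\end{example}

The next example shows that the description of the exceptional colorings in Theorem \ref{thm:BLSSW} is special to two colors.

\begin{example}\label{exTriangle}
Let $k\geq 3$ and $n=2^kp$. In Example \ref{exDegree}, color 1 consists of $2^{k-1}\geq 4$ disjoint copies of $K_{p,p}$. Choose three vertices from different copies and recolor the triangle they span with color 1. Color 1 is no longer bipartite, but this triangle is the only monochromatic odd cycle.
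\end{example}

\section{Covers and faces of small dimension}\label{sec:faces}

The following definition contains what we will know about the reduced graph of a counterexample. Weights are measured in units of $D$. The fixed coordinates of a face record sides of large bipartite components, the groups stand for the remaining components, and the values form their covers.

\begin{definition}[System]\label{def:system}
A \emph{system} is a finite set $\cT$ of \emph{types}, each type $u$ having a weight $\mu(u)>0$ and a face $Q_u$. For each color $i$, the types $u$ such that $i$ is free in $Q_u$ are partitioned into \emph{$i$-groups}, and each of these types has a \emph{value} $y_i(u)\in\{0,\frac12,1\}$.

Two types $u,v$, possibly equal, are \emph{$i$-linked} if they lie in the same $i$-group and $y_i(u)+y_i(v)\geq 1$. Let $\oN(u)$ be the set of types $v$ such that $Q_u\cap Q_v\neq\emptyset$ and $u,v$ are not linked in any color. We require that
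\[
\sum_{u\in C}\mu(u)y_i(u)\leq 1 \text{ for every $i$-group $C$},\qquad \mu(\oN(u))\leq 1 \text{ for every } u\in\cT.
\]
\end{definition}

We will often use the fact that, in any group, the types of value $1$ have total weight at most $1$ and the types of positive value have total weight at most $2$.

For a face $F$, let $\cT[F]=\{u:Q_u\subseteq F\}$ and $\cT(F)=\{u:Q_u\cap F\neq\emptyset\}$. We call $F$ \emph{light} if it is the face of some type, has dimension at most two, and satisfies $\mu(\cT(F))\leq |F|$.

\begin{lemma}\label{lem:light}
Let $u$ be a type whose face $F=Q_u$ is not light.
\begin{enumerate}
\item $F$ is not a point.
\item If $F$ is a segment with free color $i$, then $y_i(u)>0$, and all types with face $F$ lie in the same $i$-group.
\item If $F$ is a square with free colors $i$ and $j$, then $y_i(u)+y_j(u)\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every type in $\cT(F)$ is in $\oN(u)$ or is linked to $u$. The types $i$-linked to $u$ have weight at most $1$ if $y_i(u)=0$, and at most $2$ if $y_i(u)=\frac12$. So $\mu(\cT(F))$ is at most $1$ for a point, at most $2$ for a segment with $y_i(u)=0$, and at most $4$ for a square with $y_i(u)+y_j(u)\leq\frac12$. Finally, if two types $u,u'$ have the segment $F$ as their face and lie in different groups, then $\cT(F)\subseteq \oN(u)\cup\oN(u')$ has weight at most $2$.
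\end{proof}

Now let $F$ be a square, and call its free colors red and blue. The \emph{red label} of a type is its red group if it has one, and is the symbol $*$ otherwise. Blue labels are defined in the same way. We partition $\cT[F]$ into \emph{rows} according to the red label and into \emph{columns} according to the blue label. A row or column is \emph{proper} if its label is not $*$. We call $F$ a \emph{grid} if there are exactly two rows and two columns, and each of their four intersections has weight $1$. This corresponds to the four-part configuration which appears in \cite{BLSSW}.

\begin{lemma}\label{lem:square}
Let $F$ be a square which is the face of some type and contains no light point or segment. If $\mu(\cT[F])>3$, then $F$ is light. If $\mu(\cT[F])=4$, then $F$ is a grid.
\end{lemma}

\begin{proof}
Let $Y=\cT[F]$ and suppose that $\mu(Y)>3$. Say that $u\in Y$ and $v\in\cT(F)$ are \emph{far} if they differ in both labels. In this case they are not linked. Their faces meet, because they could only be separated by the red or the blue coordinate, and then both would have the label $*$ in that color. Hence $v\in\oN(u)$. We also need two observations, the first of which has an analog for columns.

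\smallskip
(A) \emph{If $u$ has red value $0$ and lies in the proper row $R$, then $Q_u=F$, and every type of $Y$ outside the column of $u$ is in $\oN(u)$ or is a member of $R$ with red value $1$.}

Indeed, $Q_u=F$ by Lemma \ref{lem:light}(ii), and the rest follows from the definition of $\oN(u)$.

\smallskip
(B) \emph{Let $R$ be a proper row and $B$ a proper column. Let $f$ be the red value on $R$ and $g$ the blue value on $B$, both extended by zero to $Y$. Then some $u\in Y\setminus(R\cap B)$ has $f(u)=g(u)=0$.}

If $u\in R\cap B$ had $f(u)=g(u)=0$, then $Y\subseteq \oN(u)\cup\{f=1\}\cup\{g=1\}$ would have weight at most $3$. So if (B) fails, every type with $f+g<1$ has $(f,g)=(\frac12,0)$ or $(f,g)=(0,\frac12)$. Each of these two kinds has weight at most $2$. Types of different kinds are not linked, and their faces meet since red is free in one and blue in the other. So if both kinds occur, then each has weight at most $1$. In either case $\mu(Y)\leq\sum_{u\in Y}\mu(u)(f(u)+g(u))+\frac12\cdot2\leq 3$, a contradiction.

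\smallskip
We next show that $Y$ is not covered by one row and one column. Suppose first that $Y$ is a single row $R$; a single column is handled in the same way. This row is proper, because some type has face $F$. Since $\mu(Y)>2$, the set $I$ of types in $R$ with red value $0$ is nonempty. If $u,u'\in I$ lie in different columns, then by (A) the set $Y$ is covered by $\oN(u)$, $\oN(u')$, and the types of red value $1$, so $\mu(Y)\leq3$. Otherwise $I$ lies in a single column, which is proper by (A), and this contradicts (B).

Suppose now that $Y=R\cup B$ for a row $R$ and a column $B$, with $R\setminus B$ and $B\setminus R$ both nonempty. The members of one of these sets are far from those of the other, so both sets have weight at most $1$. If $R$ is proper and some $u\in R\setminus B$ has red value $0$, then (A) gives $\mu(B)\leq2$, and so $\mu(Y)\leq3$. Thus if $R$ is proper, the red values on $R\setminus B$ are positive, and the analogous statement holds for $B$. By (B), the two lines are not both proper. A type with face $F$ lies in one of them, so we may assume that $R$ is proper and $B$ is not. The faces of the types in $R\cap B$ are then segments, so their red values are positive by Lemma \ref{lem:light}(ii). Hence $\mu(R)\leq2$ and $\mu(Y)\leq3$, again a contradiction.

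No three types in $Y$ are pairwise far, since every type in $Y$ would be far from one of the three, giving $\mu(Y)\leq 3$. By K\"onig's theorem, $Y$ is therefore covered by two lines. By what we have just shown, we may assume that these are two rows $R_1,R_2$, and that each of them meets at least two columns. For $j\in[2]$ choose $u_j,u_j'\in R_j$ in different columns. Every $v\in\cT(F)$ differs in its red label from some $R_j$, and is then far from $u_j$ or $u_j'$. So $\mu(\cT(F))\leq4$ and $F$ is light.

If $\mu(Y)=4$, then no type is far from two of the four chosen types. Hence every member of $R_{3-j}$ lies in the column of $u_j$ or of $u_j'$, so there are exactly two columns. Each of the four intersections is far from the opposite one, so it has weight at most $1$, and therefore exactly $1$.
\end{proof}

\section{The weight of a system}\label{sec:weight}

The next theorem is the core of the paper. We will apply it in the case of equality.

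\begin{theorem}\label{thm:system}
Every system satisfies $\mu(\cT)\leq2^k$. If equality holds, then $\{0,1\}^k$ has a partition $\cF$ into faces of dimension at most two such that every $Q_u$ is contained in a member of $\cF$, every $F\in\cF$ has $\mu(\cT[F])=|F|$, and every square in $\cF$ is a grid.
\end{theorem}

\begin{proof}
Among the light faces which are minimal under inclusion, choose a maximal pairwise disjoint family $\cF$. Let $\Omega=\{0,1\}^k\setminus\bigcup\cF$ and $\cT'=\{u:Q_u\subseteq\Omega\}$. Then $\Omega$ contains no light face, and
\[
\mu(\cT)\leq\sum_{F\in\cF}\mu(\cT(F))+\mu(\cT')\leq 2^k-|\Omega|+\mu(\cT').
\]
It suffices to show that $\mu(\cT')<|\Omega|$ whenever $\cT'\neq\emptyset$. This gives $\mu(\cT)\leq 2^k$. Moreover, in the case of equality it forces $\Omega=\emptyset$ and $\mu(\cT(F))=|F|$ for all $F\in\cF$, and no $Q_u$ can meet two members of $\cF$. The squares in $\cF$ are then grids by Lemma \ref{lem:square}.

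So assume that $\cT'\neq\emptyset$. From now on all sums are restricted to $\cT'$. Define
\[
K(u,v)=\frac{|Q_u\cap Q_v|}{|Q_u||Q_v|},
\]
and note that $K(u,v)\leq 1/|Q_u|$, and that $K(u,v)\leq 1/(2|Q_u|)$ unless $Q_v\subseteq Q_u$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sum_{u,v}\mu(u)\mu(v)K(u,v)=\sum_{z\in\Omega}\Big(\sum_{u:\,z\in Q_u}\frac{\mu(u)}{|Q_u|}\Big)^2\geq\frac{\mu(\cT')^2}{|\Omega|}.
\end{equation}
We will show that the left side is less than $\mu(\cT')$.

For types $u,v$ whose faces meet, we define \emph{shares} with $s(u,v)+s(v,u)=2$; all other shares are zero. If $u,v$ are not linked, both shares are $1$. Otherwise fix one color $i$ in which the pair is linked. If $y_i(u)=y_i(v)$, both shares are again $1$. If $y_i(u)<y_i(v)$, which forces $y_i(v)=1$, put
\[
(s(u,v),s(v,u))=\begin{cases}(\frac32,\frac12),&\text{if $Q_u$ is a square and $Q_v$ is a segment},\\ (2,0),&\text{otherwise}.\end{cases}
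\]
In the first case we call the pair \emph{special}; note that then $Q_v\subseteq Q_u$. Let
\[
b(u)=\sum_v\mu(v)s(u,v),\qquad c(u)=\sum_v\mu(v)s(u,v)K(u,v).
\]
The left side of \eqref{CS} equals $\sum_u\mu(u)c(u)$. A linked pair with chosen color $i$ satisfies $s(u,v)\leq2y_i(v)$, except possibly when it is special and $Q_u$ is the segment. Therefore
\begin{equation}\label{budget}
b(u)\leq 1+2\dim Q_u,\quad\text{unless $Q_u$ is a segment and $u$ has value $1$}.
\end{equation}

Let $F$ be the face of a type in $\cT'$, let $X=\{u:Q_u=F\}$, and let $a=\mu(X)$. We claim that
\begin{equation}\label{class}
\sum_{u\in X}\mu(u)c(u)\leq a,
\end{equation}
with strict inequality if $\dim F\geq2$. By Lemma \ref{lem:light}(i), $F$ is not a point. Note also that $\sum_{u,v\in X}\mu(u)\mu(v)s(u,v)=a^2$.

\smallskip
\emph{Case 1: $\dim F=w\geq3$.} By \eqref{budget}, $c(u)\leq(2w+1)/2^w\leq7/8$ for all $u\in X$.

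\smallskip
\emph{Case 2: $F$ is a square.} Let $E=\cT[F]\setminus X$. Lemma \ref{lem:square} gives $a+\mu(E)\leq3$. For $u\in X$, let $\sigma(u)$ be the weight of the types which form special pairs with $u$. In \eqref{budget} we allowed a share of $2$ for each of these types, while $u$ takes only $\frac32$. By Lemma \ref{lem:light}(iii) we also allowed at least $2$ for $v=u$, while $s(u,u)=1$. Thus $b(u)<5-\sigma(u)/2$. On the other hand, $\sum_{v\in E}\mu(v)s(u,v)\leq\mu(E)+\sigma(u)/2$. Since $K(u,v)=\frac14$ for $v\in X\cup E$ and $K(u,v)\leq\frac18$ otherwise,
\[
\sum_{u\in X}\mu(u)c(u)\leq\frac18\sum_{u\in X}\mu(u)\Big(b(u)+\sum_{v\in X\cup E}\mu(v)s(u,v)\Big)<\frac a8\big(5+\mu(E)+a\big)\leq a.
\]

\emph{Case 3: $F$ is a segment with free color $i$.} For $u\in X$ we have $K(u,v)=\frac12$ if $v\in X$ and $K(u,v)\leq\frac14$ otherwise, so
\begin{equation}\label{segment}
\sum_{u\in X}\mu(u)c(u)\leq\frac14\Big(a^2+\sum_{u\in X}\mu(u)b(u)\Big).
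\end{equation}
By Lemma \ref{lem:light}(ii), $X$ lies in one $i$-group $C$ and its values are positive. Let $\kappa$ be the weight of the types in $X$ of value $\frac12$. These types have $b(u)\leq3$ by \eqref{budget}.

Let $I$ be the set of $v\in C\cap\cT'$ such that $y_i(v)=0$ and $Q_v$ is a square containing $F$. No two members of $I$ are $i$-linked, and by Lemma \ref{lem:light}(iii) each has value $1$ in its second group. If they all have the same second group, then $\mu(I)\leq1$. If $v,v'\in I$ have different second groups, then $I\subseteq\oN(v)\cup\oN(v')$. In either case $\mu(I)\leq2$.

Let $u\in X$ have value $1$, and let $v$ be linked to $u$. Then $s(u,v)=\frac12$ if $v\in I$, and $s(u,v)\leq y_i(v)$ otherwise. Moreover $s(u,v)=0$ if $v\in X$ has value $\frac12$. Hence
\begin{equation}\label{top}
b(u)\leq\mu(\oN(u))+1-\kappa/2+\mu(I)/2\leq3.
\end{equation}
If $a\leq1$, the right side of \eqref{segment} is thus at most $(a^2+3a)/4\leq a$.

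Suppose that $a>1$. Then $\cT(F)\subseteq C$, since any $v\in\cT(F)\setminus C$ would have $X\subseteq\oN(v)$. As $F$ is not light, some $v\in\cT(F)$ has $y_i(v)=0$, and so $\kappa\leq\mu(\oN(v))\leq1$. In particular, some type in $X$ has value $1$. From $a-\kappa/2\leq1$ we get $\kappa>0$ and $a\leq\frac32$. A type in $X$ of value $\frac12$ is linked to no member of $I$, so $\mu(I)\leq1$. A type $u\in X$ of value $1$ has $\oN(u)=\emptyset$, so \eqref{top} gives $b(u)<\frac32$. Therefore
\[
a^2+\sum_{u\in X}\mu(u)b(u)<a^2+3\kappa+\tfrac32(a-\kappa)\leq a^2+\tfrac32(a+1)=4a+(a-1)(a-\tfrac32)\leq4a.
\]
This proves \eqref{class}, with strict inequality when $a>1$.

\smallskip
It remains to check that \eqref{class} is strict for at least one $F$. If not, then all faces of types in $\cT'$ are segments with $a\leq1$. Two linked types in $\cT'$ then have the same face, so $\sum_{u\in X}\mu(u)b(u)\leq a^2+a$. The right side of \eqref{segment} is then at most $3a/4$, a contradiction. Hence $\sum_u\mu(u)c(u)<\mu(\cT')$, and \eqref{CS} gives $\mu(\cT')<|\Omega|$.
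\end{proof}

\section{Regularity: components, covers, and cycles}\label{sec:reg}

In this section we consider a sequence of $k$-colored graphs $G$ on $n$ vertices, together with integers $\ell\leq\ceiling{2D}$ such that $\ell\to\infty$. Asymptotic notation refers to this sequence and is uniform over vertices. We pass to subsequences freely.

Recall that a pair $(A,B)$ is \emph{$\ep$-regular} if the density between any $A'\subseteq A$ and $B'\subseteq B$ with $|A'|\geq\ep|A|$ and $|B'|\geq\ep|B|$ is within $\ep$ of the density of $(A,B)$. We use two standard results. For the first see \cite{KS}; the second goes back to \cite{Lu}, see also \cite[Lemma 2.2]{BLSSW}.

\begin{lemma}\label{lem:reg}
For every $\ep>0$ there exists $M$ such that every $k$-colored graph on $n\geq M$ vertices has a vertex partition $V_0,V_1,\dots,V_t$ with $1/\ep\leq t\leq M$, $|V_0|\leq\ep n$, and $|V_1|=\dots=|V_t|$, in which all but at most $\ep t^2$ pairs of the clusters $V_1,\dots,V_t$ are $\ep$-regular in every color.
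\end{lemma}

\begin{lemma}\label{lem:pair}
For every $\beta>0$ there exist $\ep>0$ and $q_0$ such that the following holds. Let $(A,B)$ be $\ep$-regular with density at least $\beta$ and $|A|=|B|=q\geq q_0$. If $a\in A$ and $b\in B$ each have at least $\beta q$ neighbors on the other side, then they are joined by paths of all odd lengths from $3$ to $2(1-\beta)q$.
\end{lemma}

Let $d\to0$, let $\ep$ be sufficiently small in terms of $d$, and apply Lemma \ref{lem:reg}. We may assume that the cluster size $m$ is even. By letting $d$ tend to zero slowly enough, we ensure that $m$ is as large as we like in terms of $\ep$ and $t$, and that $t^2=o(\ell)$. The \emph{reduced graph} $\Gamma_i$ joins two clusters if they form an $\ep$-regular pair of density at least $d$ in color $i$. All but $o(n^2)$ edges of color $i$ lie in such pairs. A vertex is \emph{$i$-attached} to a cluster if it sends at least $dm/2$ edges of color $i$ to it.

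Split every cluster $V$ into equal halves $V',V''$. For a component $C$ of $\Gamma_i$, consider the bipartite graph which has the two edges $U'V''$ and $V'U''$ for each edge $UV$ of $C$. Define $\nu(C)$ so that the halves used by a maximum matching of this graph contain $2\nu(C)D$ vertices of $G$. Take a minimum vertex cover of the same graph, and let $2y_i(V)$ be the number of halves of $V$ which it contains. By K\"onig's theorem,
\begin{equation}\label{cover}
y_i(U)+y_i(V)\geq1\ \text{ for all } UV\in E(C),\qquad \frac mD\sum_{V\in C}y_i(V)=\nu(C).
\end{equation}
In each color the numbers $\nu(C)$ sum to at most $2^{k-1}$. We may therefore assume that the number of components with $\nu(C)\geq\frac12$ is constant, and that $\nu(C)$ converges for each of them. We call $C$ \emph{large} if this limit exceeds $1$. All other components are \emph{small}.

Let $H_i$ be the following graph. Its vertices are the clusters in the large components of $\Gamma_i$, together with the vertices of $G$ which are $i$-attached to at least one such cluster. Its edges are those of the large components, together with these attachments. By an \emph{$i$-matching} we mean a matching of color $i$ in $G$, possibly empty, all of whose vertices belong to $H_i$.

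\begin{lemma}\label{lem:lift}
For large $n$, the graph $G$ contains a $C_\ell$ of color $i$ in each of the following cases:
\begin{enumerate}
\item $\ell$ is even and $\Gamma_i$ has a large component;
\item $\ell$ is odd and $H_i+M$ is not bipartite for some $i$-matching $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), take the closed walk of length two along an edge of a large component. In case (ii), take an odd cycle of $H_i+M$. No three consecutive terms of this cycle are vertices of $G$, so it contains a cluster and has length at most $3t$. In both cases we have a closed walk with the parity of $\ell$ which visits a large component $C$ and repeats no vertex of $G$.

At each visit to a cluster, insert a step to a neighboring cluster and back. At one visit to $C$, also insert a tour which traverses every edge of $C$ once in each direction. The new walk has the same parity and has length $O(t^2)$. For each pair of halves $(A,B)$ in the maximum matching defining $\nu(C)$, reserve a separate step of the tour along the corresponding edge.

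Now replace the occurrences of clusters by distinct vertices of those clusters, so as to obtain a cycle of color $i$. We can do this greedily, since all but $\ep m$ vertices of a cluster have at least $(d-\ep)|S|$ neighbors in any given subset $S$ of an adjacent cluster with $|S|\geq\ep m$. For the same reason we can arrange that the ends $a,b$ of the step reserved for $(A,B)$ have at least $dm/4$ neighbors in $B$ and in $A$, respectively.

Delete the vertices of this cycle from $A$ and $B$, add $a$ to $A$ and $b$ to $B$, and trim the two sets to equal size. The resulting pair is $O(\ep)$-regular with density at least $d/2$. By Lemma \ref{lem:pair}, we can replace the edge $ab$ by a path of any odd length up to $(1-o(1))m$. Doing this for all the pairs gives every length of the right parity from $O(t^2)=o(\ell)$ up to $(2-o(1))\nu(C)D>\ell$.
\end{proof}

\section{Short cycles and even cycles}\label{sec:short}

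Here we treat the lengths for which Theorem \ref{thm:system} is not needed.

\begin{lemma}\label{lem:short}
Fix $\ell\geq2^k$. If $n$ is sufficiently large, then every $k$-coloring of a graph $G$ as in Theorem \ref{main} contains a monochromatic $C_\ell$.
\end{lemma}

\begin{proof}
Some color has $\Omega(n^2)$ edges and hence contains $K_{\ell,\ell}$, so we may assume that $\ell$ is odd. Let $r=2^k$, and note that $e(G)\geq e(T_r(n))$. Simonovits \cite{Si} proved that if $\chi(H)=r+1$ and $\chi(H-e)=r$ for some edge $e$, then for large $n$ the only $H$-free graph with $n$ vertices and at least $e(T_r(n))$ edges is $T_r(n)$. So $G$ contains a complete $r$-partite graph with classes of any prescribed constant size, together with an edge $xy$ in the first class. By the bipartite Ramsey theorem, the classes have subsets $U_1,\dots,U_r$ of size $\ell$, avoiding $x$ and $y$, such that each pair $(U_j,U_{j'})$ is monochromatic.

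This defines a $k$-coloring of $K_r$. If it has a monochromatic odd cycle, then the blow-up of that cycle contains $C_\ell$. Otherwise, bipartitions of the $k$ colors give an injection, and hence a bijection, from $V(K_r)$ to $\{0,1\}^k$. Two points which differ only in coordinate $i$ are joined in color $i$. So for all $j$ and $i$, the set $U_j$ is completely joined in color $i$ to some $U_{j'}$.

Choose $u_j\in U_j$ for $2\leq j\leq r$. The clique on $x,y,u_2,\dots,u_r$ has $2^k+1$ vertices, so it contains an odd cycle of some color $i$. This cycle has length at most $r+1\leq\ell$ and contains some $u_j$. In choosing the sets $U_2,\dots,U_r$ we may also require that each of $x,y$ is joined to each of them in a single color. Then we can replace $u_j$ by a path of suitable even length which alternates between $U_j$ and $U_{j'}$, and we obtain a $C_\ell$ of color $i$.
\end{proof}

\begin{lemma}\label{lem:even}
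In the setting of Section \ref{sec:reg}, suppose that $k\geq3$, $\delta(G)\geq n-D$, and $\ell$ is even. Then $G$ contains a monochromatic $C_\ell$ for large $n$.
\end{lemma}

\begin{proof}
Some color $i$ has at least $(2^k-1)nD/(2k)$ edges. By \eqref{cover}, each component $C$ of $\Gamma_i$ has at most $|C|\sum_{V\in C}y_i(V)=|C|\nu(C)D/m$ edges. So $G$ has at most $nD\max_C\nu(C)+o(n^2)$ edges of color $i$. It follows that $\max_C\nu(C)\geq(2^k-1)/(2k)-o(1)\geq7/6-o(1)$, and Lemma \ref{lem:lift}(i) applies.
\end{proof}

\section{Stability}\label{sec:stability}

Call a sequence as in Section \ref{sec:reg} \emph{bad} if $\ell$ is odd, $\delta(G)\geq n-D$, and $G$ has no monochromatic $C_\ell$. We now use Theorem \ref{thm:system} to describe bad sequences. The description has to account for every vertex, since we want an exact result.

\begin{proposition}\label{prop:stable}
Consider a bad sequence, with a prescribed edge $x_0y_0$ in each graph. Along a subsequence, $V(G)$ has a partition into parts $W$, each with a set $J(W)$ of at most two colors, and there is a set of $o(n)$ \emph{loose} vertices, such that the following hold. Here an edge inside $W$ is called \emph{foreign} if its color is not in $J(W)$.
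\begin{enumerate}
\item $|W|=(2^{|J(W)|}+o(1))D$ for each part, and $\sum_W2^{|J(W)|}=2^k$.
\item Every vertex is incident with $o(n)$ foreign edges.
\item Every loose vertex has at most $D/2+o(n)$ non-neighbors in its own part.
\item The foreign edges with no loose end are covered by $O(1)$ vertices, and $x_0y_0$ is not one of these edges.
\item If $J(W)$ consists of two colors, say red and blue, then $W$ contains four disjoint \emph{cells} of size $D+o(n)$, arranged in two rows and two columns. Each vertex of a cell has $o(n)$ neighbors in the diagonally opposite cell and $o(n)$ non-neighbors elsewhere. It is joined in red to all but $o(n)$ vertices of the other cell in its row, and in blue to all but $o(n)$ vertices of the other cell in its column.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin by choosing a bipartition of each $H_i$. Let $M_0=\{x_0y_0\}$ if this is an $i$-matching, and let $M_0=\emptyset$ otherwise. By Lemma \ref{lem:lift}, $H_i+M_0$ is bipartite. It has at most $2^{k-1}$ components, so it has at most $L=2^{2^{k-1}}$ proper vertex colorings with $\{0,1\}$. Say that an edge of color $i$ in $G$ \emph{violates} such a coloring if both of its ends are in $H_i$ and receive the same value. Suppose that each of the colorings is violated by $2L+1$ disjoint edges. Then we can greedily extend $M_0$ to an $i$-matching $M$ containing a violating edge for each of them. But then $H_i+M$ is not bipartite, contrary to Lemma \ref{lem:lift}. So there is a proper coloring $\varphi_i$ of $H_i+M_0$ whose violating edges are covered by at most $4L$ vertices.

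For each cluster or vertex $x$, define the face
\[
Q_x=\{z\in\{0,1\}^k: z_i=\varphi_i(x)\text{ for every $i$ with }x\in V(H_i)\}.
\]

Next we build a system. In each color, divide the small components into at most $2^k+1$ groups, so that the sum of $\nu$ over each group is at most $1+o(1)$. This can be done by repeatedly merging two groups whose sums are below $\frac12$. The type of a cluster $V$ records $Q_V$ and, for each free color $i$, the group of $V$ and the value $y_i(V)$ from \eqref{cover}. There are boundedly many types. So we may assume that, for each type $u$, the number of vertices in clusters of type $u$ is $(\mu(u)+o(1))D$ for some constant $\mu(u)$. Let $\cT$ be the set of types with $\mu(u)>0$. Then $\mu(\cT)=2^k$.

The first condition of Definition \ref{def:system} follows from \eqref{cover}. An edge of $\Gamma_i$ in a large component joins clusters with disjoint faces, while an edge in a small component joins clusters of $i$-linked types. So $G$ has only $o(n^2)$ edges between the clusters of type $u$ and the clusters with types in $\oN(u)$. Since $\mu(u)>0$, the degree condition gives $\mu(\oN(u))\leq1$. Hence $\cT$ is a system.

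Let $\cF$ be the partition given by Theorem \ref{thm:system}. For $F\in\cF$, let $Y_F$ be the union of the clusters with types in $\cT[F]$, so that $|Y_F|=(|F|+o(1))D$. We define a part $W_F$ for each $F\in\cF$, and let $J(W_F)$ be the set of free colors of $F$. If a vertex $x$ has $Q_x\subseteq F$, put $x$ in $W_F$. If instead $Q_x$ meets at least two members of $\cF$, call $x$ loose, and put it in a part $W_F$ such that $F$ meets $Q_x$ and $x$ has at most $D/2$ non-neighbors in $Y_F$.

If a cluster $V$ lies in $H_i$, then all but $\ep m$ of its vertices are $i$-attached to a given neighbor of $V$ in $\Gamma_i$. So all but $k\ep m$ vertices $x\in V$ have $Q_x\subseteq Q_V$. It follows that $W_F$ and $Y_F$ differ in $o(n)$ vertices and that $o(n)$ vertices are loose. This proves (i) and (iii).

Let $x\in W_F$ and let $i$ be fixed in $F$. If $x$ were $i$-attached to a cluster in $Y_F$, then coordinate $i$ would separate $Q_x$ from $F$, which is impossible. This proves (ii). A foreign edge of color $i$ with no loose end violates $\varphi_i$, which proves (iv).

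Finally, let $F$ be a square, and hence a grid. Take as cells the subsets of $W_F\cap Y_F$ which correspond to the four intersections of rows and columns. Two clusters in $Y_F$ can be adjacent only in red or blue, and only if they have the same label in that color. Therefore $G$ has $o(n^2)$ edges between opposite cells, $o(n^2)$ non-red edges between the cells of a row, and $o(n^2)$ non-blue edges between the cells of a column. After we remove $o(n)$ vertices from the cells, each remaining vertex is incident with $o(n)$ of these edges. It then has $D-o(n)$ non-neighbors in the opposite cell, and so only $o(n)$ elsewhere. This proves (v).
\end{proof}

The main theorem now reduces to exact bounds on the sizes of the parts. These are given by Proposition \ref{prop:extremal}, which is proved in the next section.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is a sequence of counterexamples $G$ with $n\to\infty$, and let $\ell$ be a missing length in each. By Lemma \ref{lem:short} we have $\ell\to\infty$, and by Lemma \ref{lem:even} we may assume that $\ell$ is odd. So the sequence is bad. Let $x_0y_0$ be an edge whose ends have as many common non-neighbors as possible, and apply Proposition \ref{prop:stable}.

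By Proposition \ref{prop:extremal}, every part has $|W|\leq2^{|J(W)|}D$. These bounds sum to $n$, so equality holds for every part. The same proposition then gives a partition of $V(G)$ into $2^k$ classes of size $D$ such that every edge inside a class is foreign and has no loose end. By (ii), every vertex has $o(n)$ neighbors in its own class, and hence $o(n)$ non-neighbors outside it. So two vertices have $D-o(n)$ common non-neighbors if they are in the same class, and $o(n)$ otherwise.

If no class contained an edge, the degree condition would give $G=T_{2^k}(n)$. So some class contains an edge, and by its choice $x_0y_0$ lies inside a class. This contradicts (iv).
\end{proof}

\section{The extremal case}\label{sec:extremal}

It remains to bound the sizes of the parts. We need three classical results.

\begin{theorem}\label{thm:ham}
Let $H$ be a graph on $N\geq3$ vertices with degrees $d_1\leq\dots\leq d_N$.
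\begin{itemize}
\item[(a)] \textup{(Chv\'atal \cite{Ch}; Schmeichel, Hakimi \cite{SH})} If $d_j>j$ for all $j<N/2$, then $H$ is Hamiltonian, and it is either pancyclic or bipartite.
\item[(b)] \textup{(Bondy \cite{Bo})} If $H$ is Hamiltonian and $e(H)>N^2/4$, then $H$ is pancyclic.
\item[(c)] \textup{(Bondy, Chv\'atal \cite{BC})} If $d(x)+d(y)\geq N$ and $H+xy$ is Hamiltonian, then $H$ is Hamiltonian.
\end{itemize}
\end{theorem}

Throughout this section we work with a bad sequence and the partition from Proposition \ref{prop:stable}, to which (i)--(v) refer, and $n$ is large. Since $\ell\leq\ceiling{2D}$, no monochromatic subgraph on at least $2D$ vertices is pancyclic. Call a vertex \emph{clean} if it is not loose and all of its foreign edges go to loose vertices. By (ii) and (iv), all but $o(n)$ vertices are clean.

\begin{lemma}\label{lem:one}
Suppose that $|J(W)|=1$ and $|W|\geq2D$. Then $|W|=2D$, no vertex of $W$ is loose, and $W$ splits into two sets of size $D$ which span only foreign edges.
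\end{lemma}

\begin{proof}
Let $N=|W|=2D+o(n)$, let $Z$ be the set of loose vertices in $W$, and let $R$ be the monochromatic graph formed by the edges in $W$ which are not foreign. In $R$, all degrees are at least $N/2-o(n)$, and the vertices of $Z$ have degree at least $3N/4-o(n)$. Obtain $R^*$ from $R$ by adding all missing pairs which meet $Z$. Every clean vertex has degree at least $N-D\geq N/2$ in $R^*$, so Theorem \ref{thm:ham}(a) applies to $R^*$. By Theorem \ref{thm:ham}(c), $R$ is Hamiltonian.

Suppose that $Z\neq\emptyset$. By (iii), the degrees in $G[W]$ sum to at least $N^2/2+|Z|(D/2-o(n))$. By (ii) and (iv), $W$ spans at most $(|Z|+O(1))\cdot o(n)$ foreign edges. So $e(R)>N^2/4$, and $R$ is pancyclic by Theorem \ref{thm:ham}(b), a contradiction.

Hence $Z=\emptyset$ and $R=R^*$. As $R$ is not pancyclic, it is bipartite, and as it is Hamiltonian, its two sides have size $N/2$. The degree of a clean vertex now gives $N-D\leq N/2$, so $N=2D$.
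\end{proof}

\begin{lemma}\label{lem:two}
If $|J(W)|=2$, then $|W|<4D$.
\end{lemma}

\begin{proof}
Suppose that $|W|\geq4D$, and consider the cells from (v). A vertex \emph{sees} a cell in red (or blue) if it has at least $D/100$ red (or blue) neighbors there. By (ii) and the degree condition, every vertex of $W$ sees at least three cells, each in at least one of the two colors. By (iii), a loose vertex sees all four.

A \emph{red bridge} is a red path on at most four vertices with one end in each row. Blue bridges are defined in the same way with columns. We claim that there are no two vertex-disjoint bridges of the same color.

Suppose that $P,P'$ are disjoint red bridges. By (v), any two vertices of a row can be joined greedily by a red path which alternates between the two cells of the row and avoids any bounded set of other vertices. This path can have any length from $4$ to $3D/2$ of the parity determined by the cells of its ends. So $P$ and $P'$ extend to red cycles of all lengths of one parity between $30$ and $5D/2$. Since $\ell$ lies in this range, we have a contradiction as soon as both parities are available.

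If a red edge inside a cell were disjoint from $P\cup P'$, then routing one of the connecting paths through it would give the other parity. So every red edge inside a cell meets $P\cup P'$. Next, suppose that some vertex $x\in W$ sees three cells in red, where without loss of generality $x\notin V(P)$. Then $x$ is the middle vertex of two red bridges disjoint from $P$ which have the same end in one row and have ends in different cells of the other row. Together with $P$, these again give both parities. So every vertex of $W$ sees some cell in blue.

Remove $V(P\cup P')$ from the cells. Each vertex of a column is now joined in blue to all but $o(n)$ vertices of that column. Add each of the $o(n)$ other vertices of $W$ to a column in which it has at least $D/100-8$ blue neighbors. One of the two resulting sets has at least $2D$ vertices. Its blue graph satisfies the hypothesis of Theorem \ref{thm:ham}(a) and has too many edges to be bipartite, so it is pancyclic. This contradiction proves the claim.

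By the claim, at most one vertex of $W$ sees cells of both rows in red, and at most one sees cells of both columns in blue. Set these vertices aside. Every other vertex $x\in W$ sees at least three cells, so there is a unique row in which it sees a cell in red and a unique column in which it sees a cell in blue. If this row and column meet in the cell $A$, put $x$ in the set $A^*$. Then $x$ does not see the cell opposite to $A$, and in particular $x$ is not loose. By (v), $A\subseteq A^*$.

Let $A$ and $B$ be opposite cells. Two disjoint red edges between $A^*$ and $B^*$ would extend to disjoint red bridges, and the same holds for blue. So the red and blue edges between $A^*$ and $B^*$ are covered by a set $S$ of at most four vertices. Each vertex of $S\cap A^*$ has fewer than $D/50$ red or blue neighbors in $B$. We can therefore choose a clean vertex $u\in B\setminus S$ with no red or blue edge to $A^*$. Since $A^*$ has no loose vertex, $u$ has no foreign edge to $A^*$ either. Thus $A^*\cup\{u\}$ consists of non-neighbors of $u$, and so $|A^*|\leq D-1$. This holds for all four cells, so $|W|\leq4(D-1)+2<4D$, a contradiction.
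\end{proof}

\begin{proposition}\label{prop:extremal}
Every part satisfies $|W|\leq2^{|J(W)|}D$. If equality holds, then $W$ has no loose vertex and can be partitioned into sets of size $D$ which span only foreign edges.
\end{proposition}

\begin{proof}
If $J(W)\neq\emptyset$, this follows from Lemmas \ref{lem:one} and \ref{lem:two}. If $J(W)=\emptyset$, then every edge in $W$ is foreign. By (i) and (ii), every vertex of $W$ has $D-o(n)$ non-neighbors in $W$, so by (iii) none of them is loose. A clean vertex of $W$ therefore has no neighbor in $W$, which gives $|W|\leq D$.
\end{proof}

\end{document}
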